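# Sharp bounds for the number of sides of cut points and cut sets under Bishop–Gromov inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe proved that, under the generalized Bishop–Gromov inequality with constant $C$, a local cut point has degree at most $C^2+1$. We show that the optimal bound is $\lfloor C\rfloor+1$ for all values of the parameters. The same bound holds for thin necks and, in nonnegative curvature, for ends. Under measure contraction with constant $C$, we extend the bound from points to arbitrary interfaces of finite perimeter. As a consequence, every $\mathsf{CD}(K,n)$ space has the two-sidedness property, and so does every $\mathsf{MCP}(K,n)$ space with a $(1,1)$-Poincaré inequality. This answers a question of Bonicatto, Lahti and Pasqualetto for these spaces, with no non-branching assumption.

## 1. Introduction

Throughout, $(X,d)$ is a proper geodesic space with more than one point, and $\mu$ is a Borel measure that is positive and finite on balls. Geodesics are minimizing. We write $B_r(p)$ and $\overline B_r(p)$ for open and closed balls.

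Put $A_{a,b}(p)=B_b(p)\setminus\overline B_a(p)$ for $a>0$, and $A_{0,b}(p)=B_b(p)$. The *shadow* $S_{a,b}(p,U)$ is the set of points of $A_{a,b}(p)$ lying on a geodesic from $p$ to a point of $U$. It is analytic, hence measurable, when $U$ is Borel.

For $k\in\mathbb R$ and $n\ge1$, let $\mathsf s_k$ solve $\mathsf s''+k\mathsf s=0$ with $\mathsf s(0)=0$ and $\mathsf s'(0)=1$. Put $V(a,b)=\int_a^b\mathsf s_k^{\,n-1}$. Following [W], $X$ satisfies $\mathrm{BG}(k,n,C)$, where $C\ge1$, if
$$
\frac{\mu(U)}{V(r_1,r_2)}\le C\,\frac{\mu(S_{s_1,s_2}(p,U))}{V(s_1,s_2)} \tag{1.1}
$$
for all $p$, all $0\le r_1<r_2$ and $0\le s_1<s_2$ with $s_i\le r_i$, and all Borel $U\subset A_{r_1,r_2}(p)$. If $k>0$, the radii are at most $\pi/\sqrt k$.

The *degree* $\deg(x)$ is the supremum of the number of components of $W\setminus\{x\}$ over connected neighborhoods $W$ of $x$. A *local cut point* is a point of degree at least $2$.

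### Previous results

Using an idea of Cheeger and Colding [CC, Theorem 5.1], Watanabe [W] proved that $\mathrm{BG}(k,n,C)$ implies $\deg(x)\le C^2+1$. He gave the same bound for the number of ends when $k=0$. He obtained $C+1$ only for graphs with length measure. I know of no later improvement of the general bound.

Under stronger hypotheses, one point whose only tangent is $\mathbb R$ forces $X$ to be a one-dimensional manifold. This holds for $\mathsf{RCD}^*$ spaces [KL] and for essentially non-branching $\mathsf{MCP}$ spaces [Sc]. General $\mathsf{MCP}$ spaces can have local cut points without being one-dimensional [KR].

The analogue of "$\deg\le2$" for hypersurfaces is two-sidedness. Set $h(x,r)=\mu(B_r(x))/r$, and let
$$
\mathcal H(Z)=\lim_{\delta\to0}\ \inf\Big\{\sum_i h(x_i,r_i): Z\subset\bigcup_iB_{r_i}(x_i),\ r_i\le\delta\Big\}
$$
be the codimension-one Hausdorff measure. The *essential boundary* $\partial^eE$ is the set where both $E$ and its complement have positive upper density.

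A *PI space* is a uniformly locally doubling space with a weak local $(1,1)$-Poincaré inequality. It has the *two-sidedness property* [BPR] if
$$
\mathcal H\big(\partial^eE\cap\partial^eF\cap\partial^e(E\cup F)\big)=0
$$
for all disjoint sets $E,F$ of finite perimeter. This property is known for $\mathsf{RCD}(K,n)$ spaces and for Carnot groups; see [BPR] and [BLP, §2]. Bonicatto, Lahti and Pasqualetto [BLP, after Proposition 2.18] ask whether it holds for all $\mathsf{CD}(K,n)$ spaces, or even all $\mathsf{MCP}(K,n)$ spaces.

### New results

Let $R_k=|k|^{-1/2}$, with $R_0=\infty$.

**Theorem A.** *Let $X$ satisfy $\mathrm{BG}(k,n,C)$.*

1. *There is $\eta=\eta(n,C)\in(0,1)$ with the following property. If $x\in X$, $0<3L<R_k$ and $0<\rho\le\eta L$, then at most $\lfloor C\rfloor+1$ components of $B_{3L}(x)\setminus\overline B_\rho(x)$ meet the sphere of radius $L$ about $x$.*
2. *Every point has $\deg(x)\le\lfloor C\rfloor+1$.*
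3. *If $k=0$, then $X$ has at most $\lfloor C\rfloor+1$ ends.*

*The bound in (2) is attained for every $(k,n,C)$, and the bound in (3) for every $(n,C)$.*

This strictly improves Watanabe's bounds for every $C\ge\sqrt2$. The next two theorems are new even for $C=1$.

Let $e_t(\gamma)=\gamma_t$ be the evaluation map on constant-speed geodesics $\gamma:[0,1]\to X$. We say that $X$ satisfies *measure contraction with constant $C$*, written $\mathrm{MC}(C)$, if there are $N\ge1$ and $R\in(0,\infty)$ with the following property. For every $p$ and every Borel $A\subset B_R(p)$, some measure $\pi$ on the geodesics starting at $p$ satisfies
$$
(e_1)_\#\pi=\mu|_A,\qquad (e_t)_\#\pi\le Ct^{-N}\mu\quad(0<t\le1). \tag{1.2}
$$
By Proposition 3.1, each of $\mathrm{BG}(k,n,1)$, $\mathsf{MCP}(K,n)$ and $\mathsf{CD}(K,n)$ implies $\mathrm{MC}(1)$. Also, $\mathrm{BG}(k,n,C)$ implies $\mathrm{MC}(C)$ when geodesics are almost everywhere unique.

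A Borel set $E$ *has a side at $x$* if there are $c\in(0,1)$, radii $r_m\to0$ and points $p_m\in B_{r_m}(x)$ such that
$$
\frac{\mu(B_{cr_m}(p_m)\setminus E)}{\mu(B_{r_m}(x))}\to0,
\qquad
\frac{\mu(B_{r_m}(x)\setminus E)}{\mu(B_{r_m}(x))}\ge c. \tag{1.3}
$$
For example, if $\mu$ is locally doubling, every branch at a local cut point has a side there.

**Theorem B.** *Let $X$ satisfy $\mathrm{MC}(C)$.*

1. *Let $E_1,\dots,E_D$ be disjoint sets of finite perimeter, and let $\nu=\sum_jP(E_j,\cdot)$. Write $P(E_j,\cdot)=\theta_j\nu$, with Borel functions $\theta_j\ge0$ satisfying $\sum_j\theta_j=1$. Then, for $\mathcal H$-a.e. $x$ and every $i$,*
$$E_i\text{ has a side at }x\quad\Longrightarrow\quad\theta_i(x)\ge\frac1{C+1}.$$
2. *Given countably many disjoint sets of finite perimeter, at $\mathcal H$-a.e. point at most $\lfloor C\rfloor+1$ of them have a side.*
3. *If $\Sigma$ is compact and $\mathcal H(\Sigma)<\infty$, then at $\mathcal H$-a.e. $x\in\Sigma$ at most $\lfloor C\rfloor+1$ components of $X\setminus\Sigma$ have a side.*

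**Theorem C.** *Let $X$ be a PI space satisfying $\mathrm{MC}(C)$. Given countably many disjoint sets of finite perimeter, $\mathcal H$-a.e. point lies in at most $\lfloor C\rfloor+1$ of their essential boundaries. If $C<2$, then $X$ has the two-sidedness property.*

*In particular, for $K\in\mathbb R$ and $n<\infty$, every $\mathsf{CD}(K,n)$ space has the two-sidedness property, and so does every PI space satisfying $\mathsf{MCP}(K,n)$.*

The number $\lfloor C\rfloor+1$ in Theorems B and C is optimal for every $C$, and so is the threshold $C<2$.

Two-sidedness implies isotropy, which says that the density of $P(E,\cdot)$ with respect to $\mathcal H$ does not depend on $E$; see [AMP, Proposition 6.2] and [BLP, §2]. Thus all $\mathsf{CD}(K,n)$ spaces are isotropic.

I do not prove that $\mathrm{BG}(k,n,C)$ always implies $\mathrm{MC}(C)$ when $C>1$, or that a branching $\mathsf{MCP}$ space must satisfy a $(1,1)$-Poincaré inequality. Theorems A and B use no Poincaré inequality.

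## 2. Proof of Theorem A

On $(0,R_k)$ we have $0<t\,\mathsf s_k'(t)/\mathsf s_k(t)\le2$. Hence
$$
1\le \mathsf s_k(b)/\mathsf s_k(a)\le(b/a)^2\qquad(0<a\le b<R_k). \tag{2.1}
$$
Put $N=2n-1$. For radii below $R_k$, (1.1) therefore gives
$$
\frac{\mu(U)}{r_2-r_1}\le C\Big(\frac{r_2}{s_1}\Big)^{N-1}\frac{\mu(S_{s_1,s_2}(p,U))}{s_2-s_1}\qquad(s_1>0), \tag{2.2}
$$
$$
\mu(B_b(p))\le C(b/a)^N\mu(B_a(p))\qquad(a\le b). \tag{2.3}
$$

Watanabe contracts through the cut point twice and loses a factor $C$ each time. We contract all other branches into one branch, once, and then sum over the branches.

**Part (1).** Let $D=\lfloor C\rfloor+2$ and $\lambda=(D-1)/C>1$. Choose $\varepsilon\in(0,1/8)$ with
$$\Big(\frac{1+\varepsilon}{1-\varepsilon}\Big)^N\le\sqrt\lambda .$$
Suppose that $0<\rho\le\varepsilon^2L/2$, and that $D$ distinct components $O_i$ of $B_{3L}(x)\setminus\overline B_\rho(x)$ contain points $p_i$ with $d(x,p_i)=L$. The $O_i$ are open. Put
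$$M_i(T)=\mu(O_i\cap B_T(x)),\qquad M=\sum_iM_i .$$

Fix $i$ and $T\in[\varepsilon L/2,\varepsilon L]$, so that $\rho\le\varepsilon T$. Let $U=\bigcup_{j\ne i}O_j\cap B_T(x)$.

Any geodesic from $p_i$ to $z\in U$ has length less than $L+T$, so it stays in $B_{3L}(x)$. It joins different components, so it contains a point $w\in\overline B_\rho(x)$. We have $w\neq z$ and $L-\rho\le d(p_i,w)\le L+\rho$. Thus $U\subset A_{L-\rho,L+T}(p_i)$.

Let $y$ lie on this geodesic, with $L-T<d(p_i,y)<L-\rho$. The arc from $p_i$ to $y$ misses $\overline B_\rho(x)$, so $y\in O_i$. Moreover,
$$d(x,y)\le\rho+d(p_i,w)-d(p_i,y)<T+2\rho .$$
Hence $S_{L-T,L-\rho}(p_i,U)\subset O_i\cap B_{T+2\rho}(x)$. By (2.2),
$$
\sum_{j\ne i}M_j(T)\le C\Big(\frac{L+T}{L-T}\Big)^{N-1}\frac{T+\rho}{T-\rho}\,M_i(T+2\rho)\le C\sqrt\lambda\,M_i(T+2\rho).
$$
Summing over $i$ gives $M(T+2\rho)\ge\sqrt\lambda\,M(T)$. With $J=\lfloor\varepsilon L/(4\rho)\rfloor$, iteration yields
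$$M(\varepsilon L)\ge\lambda^{J/2}M(\varepsilon L/2).$$

Let $q$ be the point at distance $\varepsilon L/4$ from $x$ on a geodesic to $p_1$. Then $q\in O_1$. The ball $B_{\varepsilon L/8}(q)$ is connected and misses $\overline B_\rho(x)$, so it lies in $O_1\cap B_{\varepsilon L/2}(x)$. Since $B_{\varepsilon L}(x)\subset B_{2\varepsilon L}(q)$, (2.3) gives $\lambda^{J/2}\le16^NC$. This is impossible when $\rho/L$ is small enough in terms of $n$ and $C$.

**Part (2).** A component of $B_r(x)\setminus\{x\}$ contains, apart from $x$, the geodesics from $x$ to its points. It therefore meets all sufficiently small spheres about $x$. By (1), there are fewer than $D$ such components.

Let $W\supset B_r(x)$ be a connected neighborhood of $x$. If $W\setminus\{x\}$ had at least $D$ components, it could be partitioned into $D$ nonempty relatively clopen sets. Each would have $x$ in its closure, since otherwise it would be clopen in $W$. So each would meet $B_r(x)\setminus\{x\}$, a contradiction.

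**Part (3).** If there were $D$ ends, some set $X\setminus\overline B_\rho(x)$ would have $D$ unbounded components. Each meets every sphere about $x$ of radius greater than $\rho$. This contradicts (1) with $L=\rho/\eta$.

**Sharpness.** Let $X$ be the star with $\lfloor C\rfloor+1$ legs, with length measure. Take infinite legs if $k\le0$, and legs of length $R_k/4$ if $k>0$. We verify (1.1).

First let $U$ have positive measure and lie on one segment or ray issuing from $p$. Put $\ell=\sup_Ud(p,\cdot)$ and $s'=\min\{s_2,\ell\}$. Then
$$
\frac{\mu(U)}{\mu(S_{s_1,s_2}(p,U))}\le\frac{\ell-r_1}{s'-s_1}\le\frac{V(r_1,\ell)}{V(s_1,s')}\le\frac{V(r_1,r_2)}{V(s_1,s_2)}.
$$
The second inequality holds because $\mathsf s_k$ increases on $[0,\ell]$. The third is clear if $s'=s_2$. If $s'=\ell<s_2$, its left side is at most $1$, so adding $V(\ell,s_2)$ to the numerator and denominator does not decrease it. The resulting numerator is at most $V(r_1,r_2)$.

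Now let $U$ be arbitrary. Each component of $X\setminus\{p\}$ is covered by at most $\lfloor C\rfloor$ segments or rays from $p$. In each component, choose one carrying the largest part of $U$. The shadows of the chosen parts meet at most in $p$. Summing gives (1.1) with constant $\lfloor C\rfloor$. ∎

## 3. From Bishop–Gromov to measure contraction

The arguments in this section are of a standard type. We use Ohta's definition of $\mathsf{MCP}$ [O].

**Proposition 3.1.**

- (a) *$\mathsf{MCP}(K,n)$ and $\mathsf{CD}(K,n)$ imply $\mathrm{MC}(1)$.*
- (b) *$\mathrm{BG}(k,n,C)$ implies $\mathrm{MC}(C)$ if, for every $p$, almost every point is joined to $p$ by a unique geodesic.*
- (c) *$\mathrm{BG}(k,n,1)$ implies $\mathrm{MC}(1)$.*

*Proof.* (a) Ohta's condition provides $\pi$ with $(e_1)_\#\pi=\mu|_A$ and
$$(e_t)_\#\Big(t\big(\mathsf s_k(t\ell)/\mathsf s_k(\ell)\big)^{n-1}\pi\Big)\le\mu .$$
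Here $\ell$ is the length of the geodesic and $k=K/(n-1)$; for $n=1$ the weight is $t$. By (2.1), the weight is at least $t^{2n-1}$ for short geodesics. Finally, $\mathsf{CD}(K,n)$ implies $\mathsf{MCP}(K,n)$ by [R].

For (b) and (c), put $N=2n-1$, $R=\min\{1,R_k/3\}$ and $B=\overline B_R(p)$. Spheres of radius below $R_k$ are null, by (2.2) applied to thin annuli. Hence points are null too.

For compact $Q\subset B$, the set $Z_t(Q)=\{\gamma_t:\gamma_0=p,\ \gamma_1\in Q\}$ is compact. We claim that
$$\mu(Q)\le Ct^{-N}\mu(Z_t(Q)). \tag{3.1}$$
By exhaustion we may assume $p\notin Q$. For small $\delta>0$, let
$$U_j=Q\cap A_{j\delta,(j+1)\delta}(p),\qquad S_j=S_{tj\delta,\,t(j+1)\delta}(p,U_j).$$
By (2.2), $\mu(U_j)\le Ct^{-N}(1+1/j)^{N-1}\mu(S_j)$. The $S_j$ are disjoint and lie in the $\delta$-neighborhood of $Z_t(Q)$. The least $j$ with $U_j\neq\emptyset$ tends to infinity as $\delta\to0$. Summing and letting $\delta\to0$ proves (3.1).

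(b) Let $Y$ be a Borel set of full measure on which the geodesic $\gamma^z$ from $p$ to $z$ is unique. The map $z\mapsto\gamma^z$ is continuous on $Y$ by Arzelà–Ascoli. Let $\pi$ be the image of $\mu|_A$ under this map.

For a Borel set $W$, every compact $Q\subset\{z\in A\cap Y:\gamma^z_t\in W\}$ has $Z_t(Q)\subset W$. So (3.1) and inner regularity give (1.2).

(c) We use the following form of Strassen's theorem [St]. Let $\alpha,\beta$ be finite measures on a compact metric space, and let $\Gamma$ be a closed relation with $\alpha(Q)\le\beta(\Gamma(Q))$ for all compact $Q$. Then some measure on $\Gamma$ has first marginal $\alpha$ and second marginal at most $\beta$. (To reduce to equal masses, add a point related to every point.)

Fix $q\in(0,1)$. By (3.1), Strassen's theorem and disintegration, there is a Markov kernel on $B$ that moves almost every $z$ into $Z_q(\{z\})$ and sends $\mu|_B$ to a measure at most $q^{-N}\mu|_B$.

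Run the corresponding chain $(z_j)$ with initial measure $\mu|_A$. The distribution of $z_j$ is at most $q^{-jN}\mu$. Almost surely, $z_j\to p$ and
$$d(z_j,z_{j+1})=(q^j-q^{j+1})\,d(p,z_0).$$
Join consecutive points using a Borel selection of geodesics. This produces a geodesic from $p$ with $\gamma_{q^j}=z_j$. We obtain a measure $\pi_q$ satisfying (1.2) at the times $q^j$.

The geodesics from $p$ to $B$ form a compact set. Take a subsequential weak limit of $\pi_q$ along $q=2^{-1/m!}$. It satisfies (1.2) at a dense set of times, and hence at all times by continuity. ∎

Under $\mathrm{MC}(C)$, taking $A=B_r(p)$ shows that $\mu(B_r(p))\le Ct^{-N}\mu(B_{tr}(p))$ for $r\le R$. So $\mu$ is uniformly doubling at small scales.

Spheres of radius less than $R$ are null. Otherwise (1.2) would give uncountably many disjoint spheres of positive measure inside a ball.

## 4. Proof of Theorem B

Let $\operatorname{lip}u(x)=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$. For open $\Omega$, define
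$$
|Dv|(\Omega)=\inf\Big\{\liminf_m\int_\Omega\operatorname{lip}u_m\,d\mu:\ u_m\in\mathrm{Lip}_{\rm loc}(\Omega),\ u_m\to v\text{ in }L^1_{\rm loc}(\Omega)\Big\}.
$$
A Borel set $E$ has finite perimeter if $|D\chi_E|(X)<\infty$. We use the following standard facts; see [M] and [BPR, §1].

- The functional $v\mapsto|Dv|(X)$ is lower semicontinuous in $L^1_{\rm loc}$.
- If $E$ has finite perimeter, then $|D\chi_E|$ extends to a finite Borel measure $P(E,\cdot)=P(X\setminus E,\cdot)$.
- Finite unions of sets of finite perimeter have finite perimeter.

By truncation, an optimal sequence for $\chi_E$ can be taken with values in $[0,1]$. For an optimal sequence on $X$, the measures $\operatorname{lip}u_m\,\mu$ converge to $P(E,\cdot)$ against bounded continuous functions. Indeed, the total masses converge, and the lower bound on open sets holds by definition.

The idea of the proof is to inflate a ball inside $E_i$ until it just crosses the interface. Measure contraction bounds the area of the protruding part of the sphere from above, in terms of the perimeter of $E_i$. Asymptotic minimality bounds it from below by the sum of the perimeters of the other sets.

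In this section $X$ satisfies $\mathrm{MC}(C)$. Fix $c_0$ with $\mu(B_{5r}(x))\le c_0\mu(B_r(x))$ for all $x$ and all $r\le R/5$.

### Three lemmas

The first lemma integrates along a transport plan, as in proofs of Poincaré inequalities [vR, R], while keeping track of the constant.

**Lemma 4.1.** *Let $E$ have finite perimeter, $0<a<b<R$ and $0<t<1$. Writing $B_s=B_s(p)$, we have*
$$
\mu\big((B_b\setminus B_a)\setminus E\big)\le Ct^{-N}\big[(b-a)P(E,B_b)+\mu(B_{tb}\setminus E)\big].
$$

*Proof.* Take $\pi$ as in (1.2) for $A=(B_b\setminus B_a)\setminus E$. Let $u:B_b\to[0,1]$ be locally Lipschitz. For $\pi$-a.e. $\gamma$, we have $\gamma_s\in B_{sb}\setminus B_{sa}$ for $0<s\le1$, and
$$1-u(\gamma_1)\le1-u(\gamma_t)+b\int_t^1\operatorname{lip}u(\gamma_s)\,ds .$$
Integrating with respect to $\pi$ gives
$$
\int_A(1-u)\,d\mu\le Ct^{-N}\Big[\int_{B_{tb}}(1-u)\,d\mu+b\int_t^1\!\!\int_{B_{sb}\setminus B_{sa}}\operatorname{lip}u\,d\mu\,ds\Big].
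$$

Fix $y$. If $s<s'$ both belong to $\{s\in(0,1]:sa\le d(p,y)<sb\}$, then $s'a<sb$, so $s'-s<1-a/b$. This set therefore has length at most $1-a/b$. By Fubini, the last term in the bracket is at most $(b-a)\int_{B_b}\operatorname{lip}u\,d\mu$.

Now let $u$ run through an optimal sequence for $P(E,B_b)$. ∎

The second lemma is a standard density statement.

**Lemma 4.2.** *Let $\nu$ be a finite Borel measure and $\theta$ a bounded Borel function. For $\mathcal H$-a.e. $x$, as $r\to0$,*
$$\nu(B_r(x))=O(h(x,r)),\qquad\int_{B_r(x)}|\theta-\theta(x)|\,d\nu=o(h(x,r)).$$

*Proof.* Let $\sigma$ be a finite measure and $W$ an open set. Suppose that $\limsup_{r\to0}\sigma(B_r(x))/h(x,r)>\tau$ at every point of $Z\subset W$.

The $5r$-covering lemma gives disjoint balls $B_{r_i}(x_i)\subset W$, of arbitrarily small radii, whose fivefold enlargements cover $Z$ and which satisfy $\sigma(B_{r_i}(x_i))>\tau h(x_i,r_i)$. Hence
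$$\mathcal H(Z)\le c_0\,\sigma(W)/\tau .$$
Taking $\sigma=\nu$ and letting $\tau\to\infty$ proves the first assertion.

For a Borel set $Y$, take $\sigma=\nu|_{X\setminus Y}$ and open sets $W\supset Y$ with $\sigma(W)\to0$. This gives $\nu(B_r(x)\setminus Y)=o(h(x,r))$ for $\mathcal H$-a.e. $x\in Y$. Apply this to $Y=\theta^{-1}(J)$ for all intervals $J$ with rational endpoints. Together with the first assertion, this proves the second. ∎

For a set $E$ of finite perimeter, define
$$
\Delta_E(x,r)=\sup\Big\{P(E,B_a(p))-\frac{\mu\big(E\cap(B_b(p)\setminus B_a(p))\big)}{b-a}\Big\},
$$
where the supremum is over $p\in X$ and $0<a<b$ with $d(x,p)+b<r$.

The third lemma is a version of Ambrosio's asymptotic quasiminimality [A]; see also [EGLS]. We need it with constant $1$ and for balls not centered at $x$.

**Lemma 4.3.** *For $\mathcal H$-a.e. $x$, we have $\limsup_{r\to0}\Delta_E(x,r)/h(x,r)\le0$.*

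*Proof.* Write $P_0=P(E,X)$. By lower semicontinuity,
$$\omega(s):=P_0-\inf\{|Dv|(X):\|v-\chi_E\|_{L^1}\le s\}\longrightarrow0\quad\text{as }s\to0 .$$

Let $Z$ be the set where the upper limit exceeds $\varepsilon>0$, and let $\delta>0$ be small. The covering lemma gives countably many disjoint balls $B^i=B_{r_i}(x_i)$ whose fivefold enlargements cover $Z$, with $r_i<\delta$ and $\Delta_E(x_i,r_i)>\varepsilon h(x_i,r_i)$.

Choose $p_i,a_i,b_i$ for which the expression defining $\Delta_E(x_i,r_i)$ takes a value $g_i>\varepsilon h(x_i,r_i)$. Since $g_i\le P(E,B^i)$,
$$\sum_i\mu(B^i)\le\delta\sum_ih(x_i,r_i)\le\delta P_0/\varepsilon .$$

For a nonempty finite set $I$ of indices, put
$$\varphi=\min_{i\in I}\ \min\Big\{1,\frac{(d(p_i,\cdot)-a_i)_+}{b_i-a_i}\Big\}.$$
This function vanishes on each $B_{a_i}(p_i)$ with $i\in I$. Its slope is at most $(b_i-a_i)^{-1}$ on $\overline B_{b_i}(p_i)\setminus B_{a_i}(p_i)\subset B^i$, and is zero outside these annuli.

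Let $u_m$ be an optimal sequence for $\chi_E$ with values in $[0,1]$. We have $\operatorname{lip}(\varphi u_m)\le\varphi\operatorname{lip}u_m+u_m\operatorname{lip}\varphi$. Since small spheres are null, passing to the limit gives
$$
|D(\varphi\chi_E)|(X)\le\int\varphi\,dP(E,\cdot)+\int_E\operatorname{lip}\varphi\,d\mu\le P_0-\sum_{i\in I}g_i .
$$
Also $\|\varphi\chi_E-\chi_E\|_{L^1}\le\delta P_0/\varepsilon$. Thus $\sum_{i\in I}g_i\le\omega(\delta P_0/\varepsilon)$ for every finite $I$, and so
$$\sum_ih(x_i,5r_i)\le c_0\,\varepsilon^{-1}\omega(\delta P_0/\varepsilon).$$
Letting $\delta\to0$ gives $\mathcal H(Z)=0$. ∎

### Proof of Theorem B(1)

Let $x$ satisfy the conclusion of Lemma 4.2 for $\nu$ and every $\theta_j$, and that of Lemma 4.3 for every $E_j$. This excludes an $\mathcal H$-null set.

Suppose that $E_i$ has a side at $x$, with $c,r_m,p_m$ as in (1.3). Put $\theta=\theta_i(x)$. For $0<s<4$, define
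$$
F_m(s)=\frac{\mu(B_{sr_m}(p_m)\setminus E_i)}{\mu(B_{r_m}(x))},
\qquad
G_m(s)=\frac{\nu(B_{sr_m}(p_m))}{h(x,r_m)} .
$$
We have $d(x,p_m)+sr_m<5r_m$. By doubling and Lemma 4.2, these nondecreasing functions are uniformly bounded. By Helly's theorem, we may assume that they converge pointwise to nondecreasing functions $F$ and $G$. Lemma 4.2 also gives, for all $j$ and $s$,
$$
\frac{P(E_j,B_{sr_m}(p_m))}{h(x,r_m)}\longrightarrow\theta_j(x)\,G(s). \tag{4.1}
$$

*Lower bound.* Apply Lemma 4.3 at scale $5r_m$ to each $E_j$ with $j\ne i$, using the center $p_m$ and the radii $ar_m$ and $br_m$. These sets are disjoint subsets of $X\setminus E_i$. Summing over $j\neq i$ and using (4.1), we get
$$
(1-\theta)\,G(a)\le\frac{F(b)-F(a)}{b-a}\qquad(0<a<b<4). \tag{4.2}
$$

*Upper bound.* Lemma 4.1 for $E_i$ gives, in the limit,
$$F(b)-F(a)\le Ct^{-N}\big[(b-a)\,\theta\,G(b)+F(tb)\big]\qquad(0<t<1).$$
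By (1.3), $F(c)=0$ and $F(2)\ge c$. Hence $\ell:=\sup\{s:F(s)=0\}$ lies in $[c,2]$. If $b>\ell$ and $t<\ell/b$, then $F(tb)=0$. Letting $t\uparrow\ell/b$ gives
$$
\frac{F(b)-F(a)}{b-a}\le C\Big(\frac b\ell\Big)^N\theta\,G(b)\qquad(0<a<b,\ \ \ell<b<4). \tag{4.3}
$$

*Conclusion.* For $a<\ell<b$, the left side of (4.3) is positive. So $G>0$ on $(\ell,4)$.

Let $a\in(\ell,4)$ be a continuity point of $G$. Combine (4.2) and (4.3), let $b\downarrow a$, and divide by $G(a)$. This gives
$$1-\theta\le C(a/\ell)^N\theta .$$
Continuity points of $G$ are dense, so we may let $a\downarrow\ell$. Thus $1-\theta\le C\theta$, which is the claim. ∎

### Proof of Theorem B(2) and (3)

Since $\sum_j\theta_j=1$, part (1) gives (2) for finite families. A countable family has only countably many finite subfamilies, so (2) follows in general.

For (3), the components of $X\setminus\Sigma$ are open, and there are countably many of them. It suffices to show that each component $O$ has finite perimeter.

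Cover $\Sigma$ by finitely many balls $B^i=B_{r_i}(x_i)$ with $r_i\le\delta$ and $\sum_ih(x_i,r_i)\le\mathcal H(\Sigma)+1$. Put
$$u=\chi_O\cdot\min_i\min\{1,\operatorname{dist}(\cdot,B^i)/r_i\}.$$
This function vanishes near $\partial O\subset\Sigma$, so it is locally Lipschitz. By doubling,
$$\int\operatorname{lip}u\,d\mu\le c_0(\mathcal H(\Sigma)+1),\qquad\|u-\chi_O\|_{L^1}\le c_0\,\delta\,(\mathcal H(\Sigma)+1).$$
Letting $\delta\to0$ finishes the proof. ∎

## 5. Proof of Theorem C

We use the relative isoperimetric inequality for length PI spaces, due to Ambrosio and Miranda; see [APPV, §2.2] for the local form. It gives $\beta\in(0,1)$ and $c_1>0$ such that, for every set $E$ of finite perimeter and every ball $B$ of radius $\rho<1$,
$$
\Big(\frac{\min\{\mu(B\cap E),\mu(B\setminus E)\}}{\mu(B)}\Big)^{\beta}\le c_1\,\frac{\rho\,P(E,B)}{\mu(B)}. \tag{5.1}
$$
The same inequality then holds with exponent $1$ in place of $\beta$.

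**Proposition 5.1.** *Let $X$ be a PI space satisfying $\mathrm{MC}(C)$. A set $E$ of finite perimeter has a side at $\mathcal H$-a.e. point of $\partial^eE$.*

*Proof.* Let $x\in\partial^eE$ satisfy the conclusion of Lemma 4.3 for $X\setminus E$. By Lemma 4.2, we may also assume that, for some $\Lambda<\infty$,
$$P(E,B_{2r}(x))\le\Lambda\, h(x,r)\quad\text{for all small }r.$$

The function $g(r)=\mu(E\cap B_r(x))/\mu(B_r(x))$ is continuous for small $r$. It satisfies $\limsup_{r\to0}g>0$ and $\liminf_{r\to0}g<1$. By the intermediate value theorem, there are $\tau\in(0,1/2)$ and $r_m\to0$ with $\tau\le g(r_m)\le1-\tau$.

Fix $\delta>0$ such that
$$\delta\le\frac1{2c_0},\qquad\delta^{1-\beta}<\frac{1-\beta}{2c_0c_1}.$$

*Step 1: a ball that lies mostly in $E$.* Let $c\in(0,1)$, and let $r=r_m$ with $m$ large. Take the balls $B^i$ of radius $cr$ centered at a maximal $cr$-separated subset of $B_r(x)$. They cover $B_r(x)$ and lie in $B_{2r}(x)$. Their overlap is bounded by a constant $c_2$ depending only on $c_0$.

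Suppose that $\mu(B^i\setminus E)>\delta\mu(B^i)$ for every $i$. Then (5.1) gives
$$
\mu(B^i\cap E)\le\delta^{-1}\min\{\mu(B^i\cap E),\mu(B^i\setminus E)\}\le\delta^{-1}c_1\,cr\,P(E,B^i).
$$
Summing over $i$ yields $\tau\le\delta^{-1}c_1c_2\Lambda c$. Fix $c$ so small that this fails, and put $\rho_m=cr_m$. For all large $m$ there is then a point $p_m\in B_{r_m}(x)$ with
$$\mu(B_{\rho_m}(p_m)\setminus E)\le\delta\,\mu(B_{\rho_m}(p_m)).$$

*Step 2: De Giorgi's differential inequality.* Passing to a subsequence, we may assume that
$$f(s)=\lim_m\frac{\mu(B_{s\rho_m}(p_m)\setminus E)}{\mu(B_{\rho_m}(p_m))}$$
exists for all $s\in[1/2,1]$. The function $f$ is nondecreasing, and $f(1)\le\delta$.

Let $1/2\le a<b\le1$. Since $\delta\le1/(2c_0)$, the complement of $E$ fills at most half of $B_{a\rho_m}(p_m)$. By doubling, $h(x,2r_m)=O(h(p_m,\rho_m))$. So (5.1), followed by Lemma 4.3 for $X\setminus E$ at scale $2r_m$, gives
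$$
f(a)^\beta\le c_0c_1\limsup_m\frac{P(E,B_{a\rho_m}(p_m))}{h(p_m,\rho_m)}\le c_0c_1\,\frac{f(b)-f(a)}{b-a}.
$$

If $f(1/2)>0$, the nondecreasing function $f^{1-\beta}$ has derivative at least $(1-\beta)/(c_0c_1)$ almost everywhere. Then $f(1)^{1-\beta}\ge(1-\beta)/(2c_0c_1)$, contrary to the choice of $\delta$.

Hence $f(1/2)=0$, and (1.3) holds with the constant $\min\{c/2,\tau\}$. ∎

*Proof of Theorem C.* The first assertion follows from Proposition 5.1 and Theorem B(2).

If $C<2$, apply it to the three disjoint sets $E$, $F$ and $X\setminus(E\cup F)$. The last has the same essential boundary as $E\cup F$, so two-sidedness follows.

Spaces satisfying $\mathsf{MCP}(K,n)$ or $\mathsf{CD}(K,n)$ satisfy $\mathrm{MC}(1)$ by Proposition 3.1. Finally, $\mathsf{CD}(K,n)$ spaces are uniformly locally doubling by Bishop–Gromov, and they satisfy a weak local $(1,1)$-Poincaré inequality by [R]. ∎

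**Sharpness of Theorems B and C.** The star with $\lfloor C\rfloor+1$ legs has unique geodesics. It therefore satisfies $\mathrm{MC}(C)$, by Section 2 and Proposition 3.1(b).

It is a PI space, because $\mu(B_r)\le(C+1)r$ and the oscillation of $u$ on a ball is at most the integral of $\operatorname{lip}u$ over that ball. Its center has positive and finite $\mathcal H$-measure. Every open leg has finite perimeter, has a side at the center, and has the center in its essential boundary.

So the bound $\lfloor C\rfloor+1$ is attained in both theorems. For $C=2$ this is the tripod, whose failure of two-sidedness was noted in [BPR].
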